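\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Best constants in Hlawka's inequality for Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Hilbert space, Hlawka's inequality bounds the deficit in the triangle inequality for three vectors by the sum of the three pairwise deficits. Audenaert and Kittaneh asked for the best dimension-free constant $\cC_p$ with which this bound holds for the Schatten $p$-norm. Recently Esa proved that $\cC_p$ is finite for $1<p<\infty$, and found the best constant for diagonal matrices when $p$ is large. We solve the problem for arbitrary matrices and all sufficiently large $p$:
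$$
\cC_p=\max_{1/2\le t\le 1}\ \frac{3(2+t^p)^{1/p}-3^{1/p}(2-t)}{6(2+t^p)^{1/p}-3\,(2^p+2(1-t)^p)^{1/p}},
$$
and every nontrivial case of equality comes from three mutually orthogonal matrices of equal norm. We also prove that $\cC_p=1$ for all $p$ in a neighbourhood of $2$.
\end{abstract}

\section{Introduction}

By an elementary inequality of E. Hlawka \cite{hornich}, any three vectors of a Hilbert space satisfy
$$
\|x+y\|+\|y+z\|+\|z+x\|\le \|x\|+\|y\|+\|z\|+\|x+y+z\|.
$$
If $\delta(x,y)=\|x\|+\|y\|-\|x+y\|$, this says that $\Delta\le\delta$, where
$$
\Delta=\|x\|+\|y\|+\|z\|-\|x+y+z\|,\qquad \delta=\delta(x,y)+\delta(y,z)+\delta(z,x).
$$

\medskip

The inequality can fail for the Schatten $p$-norm. K. Audenaert and F. Kittaneh \cite[Problem 6]{ak} asked for the least constant $\cC_p$ such that
$$
\Delta\le \cC_p\,\delta
$$
for all complex matrices of all sizes, and they noted that $\cC_2=1$ and $\cC_\infty=\infty$. In 2026 M. Colbrook \cite{colbrook} showed that $\cC_1=\infty$, and Esa \cite{esa} showed that $\cC_p<\infty$ for $1<p<\infty$. These results are presented in the survey by S. Lee \cite{lee}. As far as we know, $\cC_2$ is the only finite value that has been determined.

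More is known for diagonal matrices, where one considers the vectors
$$
(-t,1,1),\qquad (1,-t,1),\qquad (1,1,-t).
$$
H. Witsenhausen \cite{wit} used them with $t=1$ to disprove Hlawka's inequality for $p>\log3/\log(3/2)$. Esa \cite{esa} proved that a suitable $t$ gives the best diagonal constant when $p\ge256$, and a collaborative formalization has extended this to $p\ge4$ (see \cite[Section 3]{lee}). Esa's proof uses a reduction to three coordinates, which has no evident counterpart for matrices that do not commute.

\medskip

Here we determine $\cC_p$ for all sufficiently large $p$, together with the cases of equality, and we show that Hlawka's inequality itself holds when $p$ is close to $2$ (Theorem \ref{main}). The exponents outside these two ranges remain open. We do not use the diagonal theorem. The only non-classical result that we quote without proof is O. Hein\"avaara's theorem on planes in Schatten classes \cite{hein}.

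\section{Hlawka's inequality for Schatten norms}

Let $1<p<\infty$ and $1/p+1/q=1$. We write $\|\cdot\|_p$ both for the Schatten norm and for the $\ell^p$ norm of $\mathbb R^3$, and we put $x^{[r]}=\sgn(x)|x|^r$. The real linear map
$$
X\longmapsto 2^{-1/p}\begin{pmatrix}0&X\\ X^*&0\end{pmatrix}
$$
is an isometry. We may therefore assume that our three matrices are Hermitian and \emph{odd}, meaning that they anticommute with $\Gamma=1\oplus(-1)$. The positive part of an odd matrix satisfies $\|A_+\|_p=2^{-1/p}\|A\|_p$.

Unless otherwise stated, $C$ and the constants implicit in $O(\cdot)$ are absolute, and $o(1)$ is a quantity bounded by a function of $p$ alone that tends to zero in the limit under consideration. In particular, no estimate depends on the size of the matrices. We start with four facts about pairs of matrices.

\begin{lem}\label{basic}
Let $A,B$ be Hermitian matrices.
\begin{enumerate}
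\item Let $(\lambda_a,\xi_a)$ and $(\mu_b,\xi'_b)$ be orthonormal eigensystems of $A$ and $B$, and $w_{ab}=|\langle\xi_a,\xi'_b\rangle|^2$. Then $\Tr f(A)g(B)=\sum_{a,b}w_{ab}f(\lambda_a)g(\mu_b)$ for all functions $f,g$.
\item If $A,B\ge0$, $\|B\|_p=1$ and $p\ge2$, then $\Tr B^{p-1}A\le(\Tr B^{p/2}A^{p/2})^{2/p}$.
\item If $A,B$ are odd and $\|A_+\|_p=\|B_+\|_p=1$, then $\Tr B_+^{p-1}|A|\le1$.
\item There are real functions $u,w$ in some space $L^p(\mu)$ such that $\|sA+s'B\|_p=\|su+s'w\|_{L^p}$ for all real $s,s'$. Moreover $\Tr A^{[p-1]}B=\int u^{[p-1]}w\,d\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 follows from the spectral theorem, as in the usual proof of Klein's inequality. Item 2 is Jensen's inequality for the variable $\lambda_a/\mu_b$ under the probability weights $w_{ab}\mu_b^p$. For item 3, note that $|A|$ commutes with $\Gamma$ and $\Gamma B_+\Gamma=B_-$. Hence the trace equals $\frac12\Tr|B|^{p-1}|A|$, and H\"older's inequality applies. The first assertion of item 4 is Hein\"avaara's theorem \cite{hein}, and the second follows by differentiating at $(s,s')=(1,0)$.
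\end{proof}

\subsection{The Mazur map}

For an exponent $r>1$ and Hermitian $A,B$, put $A^\sharp=A^{[r/2]}$ and
$$
d(A,B)=\|A^\sharp-B^\sharp\|_2,\qquad \cB(A,B)=\|A\|_r^r-\|B\|_r^r-r\Tr B^{[r-1]}(A-B).
$$
Esa's proof that $\cC_p<\infty$ rests on the comparability of $\cB$ and $d^2$ (see \cite[Section 2.2]{lee}). We need a quantitative form of it near $r=2$, and the consequence that the Mazur map $A\mapsto A^\sharp$ is almost affine at every scale.

\begin{lem}\label{mazur}
Let $\epsilon=|r-2|$ be sufficiently small.
\begin{enumerate}
\item $\cB(A,B)=(1+O(\epsilon))\,d(A,B)^2$.
\item Let $s_1+s_2+s_3=1$ with $|s_l|\le3$. Put $V=\sum s_lA_l$, $V^\circ=\sum s_lA_l^\sharp$ and $d_0=\max d(A_l,A_{l'})$. Then
$$
\|V^\sharp-V^\circ\|_2^2=O(\epsilon d_0^2),\qquad \|V\|_r^r=\|V^\circ\|_2^2+O(\epsilon d_0^2).
$$
\end{enumerate}
\end{lem}
\begin{proof}
1. By Lemma \ref{basic}.1, homogeneity and continuity, it suffices to treat the scalars $B=1$ and $A=s^{[\gamma]}$, where $\gamma=2/r$. Then
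$$
\cB-d^2=-r\big(s^{[\gamma]}-1-\gamma(s-1)\big).
$$
The bracket vanishes at $\gamma=1$. Its derivative in $\gamma$ is $s^{[\gamma]}\log|s|-(s-1)$, which is $O((s-1)^2)$ uniformly for $s\in\mathbb R$ and $\frac12\le\gamma\le\frac32$.

2. For every Hermitian $W$,
\begin{align*}
\sum s_l\cB(A_l,W)-\cB(V,W)&=\sum s_l\|A_l\|_r^r-\|V\|_r^r,\\
\sum s_ld(A_l,W)^2-\|V^\circ-W^\sharp\|_2^2&=\sum s_l\|A_l\|_r^r-\|V^\circ\|_2^2.
\end{align*}
Subtract these identities and use item 1, first with $W=V$ and then with $W^\sharp=V^\circ$. If $e=\|V^\sharp-V^\circ\|_2$, we get
$$
\|V^\circ\|_2^2-\|V\|_r^r=\pm e^2+O(\epsilon)(d_0^2+e^2),
$$
once with each sign. Both assertions follow.
\end{proof}

\subsection{Exponents close to two}

\begin{teo}\label{near2}
If $p$ is sufficiently close to $2$, then $\Delta\le\delta$ for all triples of matrices.
\end{teo}
\begin{proof}
We use Lemma \ref{mazur} with $r=p\to2$. Let $T=\sum s_lU_l$ and $T^\circ=\sum s_lU_l^\sharp$, where $s_l>0$ and $\|U_l\|_p=1$. If $\|R\|_p=1$, then
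$$
\frac1p\sum s_l\cB(U_l,R)=\sum s_l-\Tr R^{[p-1]}T,\qquad
\frac12\sum s_ld(U_l,R)^2=\sum s_l-\Tr R^\sharp T^\circ.
$$
Minimizing over $R$, as in Esa's argument, gives
\begin{equation}\label{deficit}
\sum s_l-\|T\|_p=(1+o(1))\Big(\sum s_l-\|T^\circ\|_2\Big).
\end{equation}
If $T,T^\circ\neq0$, evaluating at $R=T/\|T\|_p$ then gives
\begin{equation}\label{direction}
\|T^\circ\|_2\,\big\|R^\sharp-T^\circ/\|T^\circ\|_2\big\|_2^2=o(1)\Big(\sum s_l-\|T\|_p\Big).
\end{equation}
For unit vectors $e,e'$ in the Hilbert--Schmidt norm, the pairwise deficit is
\begin{equation}\label{hilbert}
\delta^\circ(se,s'e')=\frac{ss'\,\|e-e'\|_2^2}{s+s'+\|se+s'e'\|_2},
\end{equation}
which lies between $\frac14\min(s,s')\|e-e'\|_2^2$ and $\min(s,s')\|e-e'\|_2^2$.

Suppose that along a sequence $p\to2$ there are Hermitian triples $X,Y,Z$ with $H:=\delta-\Delta<0$. We pass to subsequences freely, and in this proof constants may depend on the sequence. Since $H$ is symmetric in $X,Y,Z,-(X+Y+Z)$, we may assume that $Y=bU$ and $Z=cV$, where
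$$
\|X\|_p=\|U\|_p=\|V\|_p=1,\qquad \|X+Y+Z\|_p\ge1\ge b\ge c>0.
$$

\textbf{Case $b$ bounded away from zero}. Put $x=X^\sharp$, $y=bU^\sharp$, $z=cV^\sharp$ and $\vartheta=d(X,V)+d(U,V)$. Let $H^\circ$ be the value of $\delta-\Delta$ for $x,y,z$ in the Hilbert--Schmidt norm. We claim that
\begin{equation}\label{compare}
H=H^\circ+o(1)\,c\vartheta^2.
\end{equation}
If $c\ge\frac12$, this follows from (\ref{deficit}), because all the deficits are $O(\vartheta^2)$. If $c<\frac12$, write
$$
H=\delta(X,Z)+\delta(Y,Z)-\delta(X+Y,Z).
$$
Now $\|X+Y\|_p\ge\frac12$ and $\|X+Y\|_p=\|x+y\|_2+o(1)$. By (\ref{direction}), the Mazur image of the direction of $X+Y$ is within $o(1)\vartheta$ of the direction of $x+y$. By (\ref{deficit}) and (\ref{hilbert}), each of the three terms differs from its Hilbert--Schmidt counterpart by $o(1)c\vartheta^2$. This proves (\ref{compare}).

Let $a=\|x+y+z\|_2$. Hlawka's identity (see \cite[Section 1.1]{lee}) reads
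\begin{align*}
(a+1+b+c)H^\circ={}&\delta^\circ(y,z)\,(a+1-\|y+z\|_2)+\delta^\circ(x,z)\,(a+b-\|x+z\|_2)\\
&+\delta^\circ(x,y)\,(a+c-\|x+y\|_2),
\end{align*}
and all the factors are nonnegative. We may assume that the Gram matrices of $x,y,z$ converge, and in the limit $a\ge1\ge b\ge c$. If the first bracket on the right vanishes in the limit, then the limit satisfies $y=z=-x$ and $H^\circ=2$. If the second vanishes, it satisfies $z=bx=-y$ and $H^\circ=2b>0$. If neither vanishes, we use (\ref{hilbert}). In all cases $H^\circ\ge c\vartheta^2/C$ eventually, and (\ref{compare}) contradicts $H<0$.

\medskip

\textbf{Case $b\to0$}. By Lemma \ref{mazur}.2, for Hermitian $A,A',D$,
\begin{align}
d(A+sD,A)&=(|s|+o(1))\,d(A+D,A)\qquad(|s|\le2),\label{line}\\
d(A'+D,A')&\le C\,\big(d(A+D,A)+d(A,A')\big).\label{shift}
\end{align}
Iterating (\ref{line}), we obtain
\begin{equation}\label{power}
C^{-1}s^{1.1}d(A+D,A)\le d(A+sD,A)\le Cs^{0.9}d(A+D,A)\qquad(0<s\le1).
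\end{equation}
Put $\lambda=c/(b+c)\le\frac12$, $W=U-V$ and $\bar U=U-\lambda W$, so that $T:=Y+Z=(b+c)\bar U$. Put also
$$
\gamma=\Tr X^{[p-1]}\bar U,\qquad Q=\bar U-\gamma X,\qquad \vartheta=d(X+Q,X),\qquad \phi=d(U,V).
$$
The function $F(A)=\|X+A\|_p-1-\Tr X^{[p-1]}A$ is convex and vanishes at $0$. We have $H=\delta(Y,Z)+F(T)-F(Y)-F(Z)$ and
$$
Y=(1-\lambda)T+\lambda\,bW,\qquad Z=\tfrac{3\lambda}2\cdot\tfrac23T+\tfrac\lambda2(-2bW).
$$
By (\ref{deficit}) and (\ref{hilbert}), $\delta(Y,Z)\ge\frac15\lambda b\phi^2$. Convexity now gives
$$
H/\lambda\ge\tfrac15b\phi^2+F(T)-\tfrac32F(\tfrac23T)-F(bW)-\tfrac12F(-2bW).
$$
For every $A$ we have $F(A)\le\frac1p\cB(X+A,X)\le d(X+A,X)^2$. For $0\le s\le2b$ and $s'=s/(1+s\gamma)$, we have $\|X+s'Q\|_p^p-1=\cB(X+s'Q,X)$, so
$$
F(s\bar U)=(1+s\gamma)\big(\|X+s'Q\|_p-1\big)=(\tfrac12+o(1))\,d(X+sQ,X)^2.
$$
Thus $F(T)-\frac32F(\frac23T)=(\frac16+o(1))\,d(X+(b+c)Q,X)^2$ by (\ref{line}), and (\ref{power}) yields
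\begin{equation}\label{gain}
H/\lambda\ge C^{-1}\big(b\phi^2+b^{2.2}\vartheta^2\big)-C\,d(X+bW,X)^2.
\end{equation}

There is a number $\gamma'$ with $\frac14\le|\gamma'|\le1$ and $d(\bar U,\gamma'X)\le C(\vartheta+\phi)$. Indeed, if $|\gamma|\ge\frac14$, then $\gamma'=\gamma$ works by homogeneity and (\ref{line}). If $|\gamma|<\frac14$, then $U=\gamma X+Q+\lambda W$ shows that $\|Q\|_p\ge\frac12$ or $\|W\|_p\ge\frac12$. Hence $\|X+6Q\|_p\ge2$ or $\|V+6W\|_p\ge2$. By (\ref{power}) this forces $\vartheta+\phi\ge1/C$, and $\gamma'=1$ works.

Lemma \ref{mazur}.2 gives $d(\bar U+W,\bar U)\le C\phi$. Applying (\ref{power}) and (\ref{shift}) with $D=b^{-1/2}W$, we get
\begin{align*}
d(X+bW,X)&\le C\,d(\gamma'X+bW,\gamma'X)\le Cb^{1.35}\,d(\gamma'X+D,\gamma'X)\\
&\le Cb^{1.35}\big(b^{-0.55}\phi+\vartheta\big).
\end{align*}
The last term of (\ref{gain}) is therefore $O(b^{1.6}\phi^2+b^{2.7}\vartheta^2)$. Since $b\to0$, eventually $H\ge0$, a contradiction.
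\end{proof}

\subsection{The cyclic constant}

From now on $p$ is large, and $o(1)$ refers to $p\to\infty$. The letters $i,j,k$ denote distinct elements of $\{1,2,3\}$. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$ and $\mathbf 1=e_1+e_2+e_3$. For $v\ne0$, let $v^*=(v/\|v\|_p)^{[p-1]}$ be its norming functional. For $\frac12\le t\le1$ put
$$
x_k=\mathbf 1-(1+t)e_k,\qquad x_0=x_1+x_2+x_3=(2-t)\mathbf 1,\qquad y_k=x_i+x_j,
$$
and define
\begin{equation}\label{Kp}
K_p=\max_{1/2\le t\le1}\frac{3\|x_1\|_p-\|x_0\|_p}{6\|x_1\|_p-3\|y_1\|_p}.
\end{equation}
This is the number in the abstract, and clearly $K_p\le\cC_p$. We fix a maximizer $t$ and put
$$
\eta=\frac{1-t}2,\qquad \alpha_0=\frac1{K_p},\qquad \alpha_1=\alpha_2=\alpha_3=2-\alpha_0.
$$

\begin{lem}\label{cyclic}
We have
$$
K_p\sim\frac p{3\log2},\qquad t^p\sim\frac{\log2}p,\qquad \eta\sim\frac{\log p}{2p},
$$
and $\alpha_kx_k^*+\alpha_0x_0^*=y_i^*+y_j^*$.
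\end{lem}
\begin{proof}
Uniformly on $[\frac12,1]$, the quotient in (\ref{Kp}) equals
$$
(1+O(1/p))\,\frac{p(1+t)}{6\log(2+t^p)}.
$$
This gives the first assertion, and shows that a maximizer satisfies $t\to1$ and $t^p\to0$. In particular it is an interior point. The function $3\alpha_1\|x_1\|_p+\alpha_0\|x_0\|_p-3\|y_1\|_p$ therefore vanishes there together with its derivative. The vanishing of the derivative reads
$$
-\alpha_k\Big(\frac t{\|x_k\|_p}\Big)^{p-1}+3^{-1/q}\alpha_0=2\Big(\frac{1-t}{\|y_k\|_p}\Big)^{p-1}.
$$
Hence $t^p\sim\alpha_0/3$, and the other two asymptotic formulas follow. The same equation says that the vectors $\alpha_kx_k^*+\alpha_0x_0^*$ and $y_i^*+y_j^*$ have the same $k$-th coordinate. The vanishing of the function says that they have the same scalar product with $x_k$. Both are symmetric in $i,j$, so they are equal.
\end{proof}

\subsection{Critical triples}

For odd Hermitian $X_1,X_2,X_3$ we write
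$$
X_0=X_1+X_2+X_3,\qquad M_k=X_i+X_j,\qquad a_l=\|X_l\|_p,\qquad m_k=\|M_k\|_p.
$$

\begin{defi}
The triple is \textbf{critical} if $\Delta>0$ and $\Delta\ge K_p\delta$. The second condition is equivalent to
\begin{equation}\label{critical}
\sum_{l=0}^3\alpha_la_l\le m_1+m_2+m_3.
\end{equation}
\end{defi}

We will show that critical triples are cases of equality. None of their seven norms vanishes, since otherwise $\Delta\le\delta$. The first step is to locate these norms.

\begin{prop}\label{local}
After multiplication by a positive scalar, a critical triple satisfies $a_l=1+o(1)$ for $0\le l\le3$ and $m_k=2+o(1)$ for $1\le k\le 3$.
\end{prop}
\begin{proof}
Put $P_k=(M_k)_+/\|(M_k)_+\|_p$ and $U_l=X_l/\|(X_l)_+\|_p$. Then
$$
a_0U_0=\sum_ka_kU_k,\qquad \Tr P_k^{p-1}(a_iU_i+a_jU_j)=m_k.
$$
Let $f_k=P_k^{p/2}$ and $h_k=P_k^{(p-1)/2}$. For Hermitian $U$ with $\|U_+\|_p\le1$, define two real symmetric $3\times3$ matrices by
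$$
c_{\mu\nu}=\Tr f_\mu f_\nu\in[0,1],\qquad Y^U_{\mu\nu}=c_{\mu\nu}-\operatorname{Re}\Tr h_\mu Uh_\nu.
$$
The diagonal entries $Y^U_{kk}=1-\Tr P_k^{p-1}U$ are nonnegative. Write $Y^l=Y^{U_l}$ and $d_k=Y^k_{kk}$. Then
\begin{equation}\label{forms}
\delta=\sum_ka_k(Y^k_{ii}+Y^k_{jj}),\qquad \sum_ka_kY^k-a_0Y^0=\Delta\cdot(c_{\mu\nu}).
\end{equation}
The $(k,k)$ entry of the second identity gives $a_kd_k\ge\Delta-\delta\ge\Delta/2$. Recall also that $p\delta\le(3\log2+o(1))\Delta$.

By Lemma \ref{basic}.2, concavity and the Cauchy--Schwarz inequality,
$$
Y^U_{ii}+Y^U_{jj}\ge2-2\Big\|\frac{f_i+f_j}2\Big\|_2^{2/p}=2-2\Big(\frac{1+c_{ij}}2\Big)^{1/p}.
$$
Consequently
\begin{equation}\label{entropy}
p\delta\ge(2-o(1))\sum_ka_kL(c_{ij}),\qquad\text{where } L(c)=\log\frac2{1+c}\ge\frac{1-c}2.
\end{equation}

Next we show that the quadratic form $Y^U$ is almost positive. Let $\sum s_k=1$ with $|s_k|\le3$, and put $V=\sum s_kh_k$. Then
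$$
Y^U(s)=\Big\|\sum s_kf_k\Big\|_2^2-\Tr V^2U,\qquad \Tr V^2U\le\|V\|_{2q}^2\le\frac1q\|V\|_{2q}^{2q}+\frac1p.
$$
We apply Lemma \ref{mazur}.2 with $r=2q=2+O(1/p)$, for which $h_k^\sharp=f_k$. Since $\|\sum s_kf_k\|_2^2=1-2\sum_{i<j}s_is_j(1-c_{ij})$, we obtain
\begin{equation}\label{almost}
Y^U(s)\ge-\frac Cp\max\{1-c_{\mu\nu}:\ s_\mu s_\nu\ne0\}.
\end{equation}
The choices $s=(1-\epsilon)e_i+\epsilon e_k$ with $\epsilon=\pm p^{-1/2}$ give, for any two distinct indices,
\begin{equation}\label{offdiag}
|Y^U_{ik}|\le Cp^{-1/2}\big(pY^U_{ii}+Y^U_{kk}+1-c_{ik}\big).
\end{equation}

Take $U=(U_k)_+$. Lemma \ref{basic}.3 gives $d_k\le2Y^U_{kk}$, and hence
$$
pY^U_{ii}\le pY^k_{ii}\le p\delta/a_k\le Cd_k\le2CY^U_{kk}.
$$
Since $U\ge0$, we have $Y^U(e_k-c_{ik}e_i)\le\|f_k-c_{ik}f_i\|_2^2=1-c_{ik}^2$. Therefore $Y^U_{kk}\le1-c_{ik}^2+2|Y^U_{ik}|$, and (\ref{offdiag}) yields
\begin{equation}\label{dk}
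0<d_k\le(2+o(1))(1-c_{ik}^2).
\end{equation}
By (\ref{entropy}) and (\ref{dk}),
$$
a_k(1-c_{ij})\le C\Delta,\qquad \Delta\le2a_id_i\le Ca_i(1-c_{ij}).
$$
So $a_1,a_2,a_3$ are comparable. Normalize $a_1=1$. Then $d_k$ and $1-c_{ij}$ are comparable to $\Delta$, and by (\ref{offdiag}) every entry of $Y^k$ other than $d_k$ is $o(1)\Delta$.

Let $\pi_k=\Delta/(a_kd_k)\le2$. Evaluate the second identity of (\ref{forms}) at the probability vector proportional to $(\sqrt{\pi_k})_k$, and use (\ref{almost}) for $Y^0$. The result is
$$
3+o(1)\ge\sum_k\pi_k+2\sum_{i<j}\sqrt{\pi_i\pi_j}\,c_{ij}\ge\sum_{i<j}\sqrt{\pi_i\pi_j}\,(1+2c_{ij}).
$$
By the arithmetic--geometric mean inequality, $\pi_1\pi_2\pi_3\prod_{i<j}(1+2c_{ij})\le1+o(1)$. A second application, together with (\ref{entropy}) and (\ref{dk}), gives
\begin{equation}\label{amgm}
3\log2+o(1)\ge(2-o(1))\sum_k\frac{L(c_{ij})}{\pi_kd_k}\ge(3-o(1))\prod_{i<j}\Lambda(c_{ij})^{1/3},
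\end{equation}
where $\Lambda(c)=(1+2c)L(c)/(1-c^2)$.

The function $\Lambda$ extends continuously to $[0,1]$, with $\Lambda(0)=\log2$ and $\Lambda(1)=\frac34$. We claim that $\Lambda>\log2$ on $(0,1]$. Indeed, $L(c)-\frac{1-c^2}{1+2c}\log2$ vanishes at $0$ and $1$, and its derivative has the sign of
$$
2\log2\,(1+c)(1+c+c^2)-(1+2c)^2.
$$
This cubic is positive at $0$, negative at $1$, and has positive leading coefficient. It thus has exactly one root in $(0,1)$, which proves the claim.

Hence (\ref{amgm}) forces $c_{ij}=o(1)$. Now (\ref{entropy}) gives $\Delta\ge K_p\delta\ge(\frac23-o(1))\sum_ka_k$, while $\Delta-\delta\le a_kd_k\le(2+o(1))a_k$ for every $k$. It follows that $a_k=1+o(1)$, $\Delta=2+o(1)$ and $\delta=o(1)$, which is the assertion.
\end{proof}

\subsection{Overlaps}

Let $B_1,B_2,B_3$ be Hermitian matrices with $\|B_i\|_p=1$. Define
$$
\Pi A=\big(\Tr B_i^{[p-1]}A\big)_{i=1}^3,\qquad \|A\|_{(i)}^2=\Tr|B_i|^{p-2}A^2,\qquad \omega_{ik}=\Tr|B_i|^{p/2}|B_k|^{p/2},
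$$
and let $\omega=\sum_{i<k}\omega_{ik}$. Each $\|\cdot\|_{(i)}$ is a seminorm on Hermitian matrices, bounded by $\|\cdot\|_p$. By Lemma \ref{basic}.1 and the arithmetic--geometric mean inequality,
\begin{equation}\label{overlap}
2\omega\le\sum_{i\ne k}\|B_k\|_{(i)}^2.
\end{equation}
When $\omega=0$ the map $\Pi$ is a contraction into $\ell^p$. The next lemma extends this fact to $\omega>0$ and provides a remainder.

\begin{lem}\label{bessel}
Let $A$ be Hermitian, $v\in\mathbb R^3$ and $\|A\|_p=\|v\|_p=1$. There are numbers $G_i\ge0$ such that
$$
p\,(1-v^*\cdot\Pi A)\ge\sum_i|v_i|^pG_i-2\sum_{i<k}|v_iv_k|^{p/2}\omega_{ik}.
$$
Moreover, if $v_i\ne0$, $Z_i=A/v_i-B_i$ and $z_i=\Tr B_i^{[p-1]}Z_i$, then
$$
G_i\ge0.45\,p\,\|Z_i\|_{(i)}^2,\qquad z_i^2\le C\,(|z_i|+1/p)\,G_i/p.
$$
\end{lem}
\begin{proof}
Consider the nonnegative convex function $g(s)=2(|s|^{p/2}-1)-p(s-1)$. If $v_i=0$, put $G_i=0$. Otherwise use the notation of Lemma \ref{basic}.1 for $A$ and $B_i$, let $R$ be the random variable that equals $\lambda_a/(v_i\mu_b)$ with probability $w_{ab}|\mu_b|^p$, and put $G_i=\mathbb E\,g(R)$. Then
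$$
\mathbb E(R-1)=z_i,\qquad \mathbb E(R-1)^2=\|Z_i\|_{(i)}^2.
$$
With $D=\sum_i|v_iB_i|^{p/2}$ we have the identity
$$
\sum_i|v_i|^pG_i=2\Tr|A|^{p/2}D-2+p\,(1-v^*\cdot\Pi A).
$$
The first assertion follows from $2\Tr|A|^{p/2}D\le1+\Tr D^2$.

We check that $g(s)\ge0.45\,p(s-1)^2$ for large $p$. On $[0,\infty)$ the function $g''$ is increasing, hence so is $g(s)/(s-1)^2$, whose value at $0$ is $p-2$. On $[-1.1,0]$ we have $g(s)\ge(p-2)(1-s)\ge(p-2)(1-s)^2/2.1$. For $s<-1.1$ we have $g(s)\ge2|s|^{p/2}\ge\frac12(1.1)^{p/2-2}(1-s)^2$. This proves the second assertion.

Finally, $g''\ge p^2/C$ on $[1-1/p,1+1/p]$. By Jensen's inequality and convexity, $G_i\ge g(1+z_i)\ge C^{-1}\min(p^2z_i^2,\,p|z_i|)$, which gives the third.
\end{proof}

Fix a critical triple and scale it so that $a_0=\|x_0\|_p$; the conclusion of Proposition \ref{local} still holds. Define
\begin{equation}\label{Nk}
N_k=\frac1{1+t}\Big(\frac{X_0}{2-t}-X_k\Big),\qquad W_k=N_i+N_j,\qquad N(v)=\sum_kv_kN_k.
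\end{equation}
Then $X_l=N(x_l)$ and $M_k=N(y_k)=2(N_k+\eta W_k)$, so $\|N_k\|_p=1+o(1)$. We will use two choices of the matrices $B_k$, namely
$$
B_k=\frac{N_k+\sigma W_k}{\|N_k+\sigma W_k\|_p},\qquad \sigma\in\{0,\eta\}.
$$
For either choice, put
$$
E(v)=\|N(v)\|_p-v^*\cdot\Pi N(v),\qquad \cE=p\sum_kE(y_k),\qquad \Omega=\sum_{i\ne k}\|N_k\|_{(i)}^2.
$$
Lemma \ref{cyclic} gives $\sum_l\alpha_l\,x_l^*\cdot\Pi X_l=\sum_ky_k^*\cdot\Pi M_k$. Therefore (\ref{critical}) becomes
\begin{equation}\label{balance}
p\sum_{l=0}^3\alpha_lE(x_l)\le\cE.
\end{equation}
Let $\rho_l=a_l/\|x_l\|_p$, so that $\rho_0=1$, and let $x_{li}$ be the coordinates of $x_l$. For $0\le l\le3$ and $1\le i\le3$ define $Z_{li}$ by
$$
X_l=\rho_lx_{li}(B_i+Z_{li}),\qquad\text{and put}\qquad \zeta=\max_{l,i}\big|\Tr B_i^{[p-1]}Z_{li}\big|.
$$

\begin{prop}\label{stability}
For both values of $\sigma$ the following hold.
\begin{enumerate}
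\item $\zeta\le C\big(\eta+\max_l|a_l-1|+\max_k|m_k-2|\big)=o(1)$.
\item $\rho_k=1+O(\zeta)$ and $\Pi N_k=e_k+O(\zeta)$.
\item There is a number $\cS$ with $0\le\cS\le10\,\cE+C\sigma^2$ such that
$$
\Omega\le\cS,\qquad \omega\le\cS+C\sigma^2,\qquad \zeta^2\le C(\zeta+1/p)\,\cS.
$$
\end{enumerate}
\end{prop}
\begin{proof}
1. We have $(\Pi M_i)_i=m_i+O(\eta)$ and $|(\Pi X_l)_i|\le a_l$. Since $M_i=X_j+X_k=X_0-X_i$, the numbers $(\Pi X_j)_i$, $(\Pi X_k)_i$, $(\Pi X_0)_i$ and $-(\Pi X_i)_i$ all equal $1$ up to the stated error. The assertion follows.

2. By definition $\Pi X_l=\rho_lx_l+O(\zeta)$. From $X_0=\sum X_k$ and $x_0=\sum x_k$ we get $\sum_k(\rho_k-1)x_k=O(\zeta)$. The matrix with columns $x_1,x_2,x_3$ has a uniformly bounded inverse, so $\rho_k=1+O(\zeta)$. Now use (\ref{Nk}).

3. Apply Lemma \ref{bessel} to $A=X_l/a_l$ and $v=x_l/\|x_l\|_p$. The matrices $Z_i$ of that lemma are the $Z_{li}$; call the resulting numbers $G_{li}$. Put
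$$
\kappa_{li}=\alpha_la_l\frac{|x_{li}|^p}{\|x_l\|_p^p},\qquad \cS=\sum_{l,i}\kappa_{li}G_{li}.
$$
By Lemma \ref{cyclic}, $\kappa_{li}\sim(\log2)/p$ if $l\in\{0,i\}$, and $\kappa_{li}\sim1$ otherwise. Summing the inequalities of Lemma \ref{bessel} with the weights $\alpha_la_l$ and using (\ref{balance}), we obtain
\begin{equation}\label{Sbound}
\cS\le\cE+2\sum_l\sum_{i<k}\sqrt{\kappa_{li}\kappa_{lk}}\;\omega_{ik}=\cE+(2+o(1))\,\omega.
\end{equation}
The same lemma gives $\zeta^2\le C(\zeta+1/p)\cS=o(1)\cS$. It also gives $\|Z_{li}\|_{(i)}^2\le C\cS/p$ for $l\notin\{0,i\}$, and
\begin{equation}\label{weak}
(0.45\log2-o(1))\sum_i\big(\|Z_{0i}\|_{(i)}^2+\|Z_{ii}\|_{(i)}^2\big)\le\cS.
\end{equation}

Fix $i$, and write $A\equiv A'$ when $\|A-A'\|_{(i)}^2=o(1)\cS$. By the last estimates and item 2,
$$
X_j\equiv X_k\equiv B_i,\qquad X_i\equiv-t(B_i+Z_{ii}),\qquad X_0=(2-t)(B_i+Z_{0i}).
$$
The relation $X_0=X_1+X_2+X_3$ and formula (\ref{Nk}) give $2N_j\equiv2N_k\equiv Z_{0i}\equiv-Z_{ii}$. The sum in (\ref{weak}) is therefore $4\Omega+o(1)\cS$. Since $1/(1.8\log2)<0.802$, it follows that $\Omega\le0.81\,\cS$ for large $p$. By (\ref{overlap}),
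$$
2\omega\le1.1\,\Omega+C\sigma^2\le0.891\,\cS+C\sigma^2.
$$
Inserting this in (\ref{Sbound}) gives $\cS\le\cE+0.9\,\cS+C\sigma^2$, which completes the proof.
\end{proof}

\subsection{Equality}

It remains to bound $\cE$ from above. The four matrices $N_k$, $M_k$, $X_k$, $X_0$ lie in one real plane, so by Lemma \ref{basic}.4 a scalar inequality will suffice. Put $\theta=p^{-5/4}$ and
$$
\theta_1=\theta t+\eta^{p-1},\quad \theta_2=\theta_1+\theta-\eta^p,\quad \theta_3=1-\theta_1-\theta t^p,\quad \theta_4=\eta-\theta_1+\theta t^{p-1}.
$$
For large $p$ we have $0\le\theta_1,\theta_2\le3\theta$, $\theta_3\le1$ and $\theta_4=\eta+O(\theta)$.

\begin{lem}\label{scalar}
For large $p$, the function
$$
\Psi(u,w)=\theta_1|u+w|^p+\theta|w-tu|^p-\theta_2|w|^p+\theta_3|u|^p+p\theta_4u^{[p-1]}w-|u+\eta w|^p
$$
is nonnegative on $\mathbb R^2$. It vanishes, together with its gradient, at $(1,0)$ and $(0,1)$.
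\end{lem}
\begin{proof}
The second assertion is a direct computation. Since $\Psi$ is even and homogeneous, it then suffices to show that $w\mapsto\Psi(1,w)$ is convex. With $r=p-2$, its second derivative is $p(p-1)(\theta P-\eta^{p-1}Q)$, where
\begin{align*}
P&=t|w+1|^r+|w-t|^r-(1+t)|w|^r,\\
Q&=\eta|w+1/\eta|^r+(1-\eta)|w|^r-|w+1|^r.
\end{align*}

Let $|w|\le p/4$, and put $\ell=\max(|w+1|,|w-t|)=|w+\eta|+1-\eta$. Then $|w|\le\ell-t$ and $\ell\le p/4+1$. Hence $|w|^r\le e^{-3}\ell^r$ and $P\ge\ell^r/2$. On the other hand, $|1+\eta w|\le\ell/(1-\eta)$ and $(1-\eta)^{-r}\le t^{-p/2}\le C\sqrt p$. So
$$
\eta^{p-1}Q\le\eta^2|1+\eta w|^r+\eta^{p-1}|w|^r\le C\eta^2\sqrt p\;\ell^r=o(1)\,\theta\ell^r.
$$

Let $|w|>p/4$. Both $P$ and $Q$ are gaps in Jensen's inequality for the function $s\mapsto|w+s|^r$. Its second derivative is at least $e^{-4}r(r-1)|w|^{r-2}$ on $[-1,1]$, and at most $e^{4/\eta}r(r-1)|w|^{r-2}$ on $[0,1/\eta]$. Thus $\eta^{p-1}Q\le C\eta^{p-2}e^{4/\eta}P$. Since $\eta\to0$ and $1/\eta=o(p)$, this is $o(1)\,\theta P$.
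\end{proof}

\begin{teo}\label{rigid}
If $p$ is sufficiently large and the triple is critical, then the matrices in (\ref{Nk}) satisfy $N_iN_k=0$ for $i\ne k$, and $\|N_k\|_p=1$.
\end{teo}
\begin{proof}
Write $n_k=\|N_k\|_p$. We apply Proposition \ref{stability} twice.

\medskip

\textbf{The choice $\sigma=\eta$}. Here $B_k=M_k/m_k$, so $(\Pi M_k)_k=m_k$. Since $y_k^*=e_k+O(\eta^{p-1})$, we have $\cE=O(p\eta^{p-1})$. Hence $\zeta^2\le C\eta^2(\zeta+1/p)$, which gives $\zeta=o(1/p)$. By item 2 of the proposition,
$$
\rho_k=1+o(1/p),\qquad m_k=2+o(1/p),\qquad n_k\ge(\Pi N_k)_k=1+o(1/p).
$$
Also $(1+t\eta)N_k=\frac12M_k-\eta X_k$ and $a_k-t=O(\eta)$, so $n_k\le1+o(1/p)+O(\eta^2)$. Since $\eta^2=o(1/p)$, we have proved that
\begin{equation}\label{fine}
\rho_k=1+o(1/p),\qquad m_k=2+o(1/p),\qquad n_k=1+o(1/p).
\end{equation}
These estimates do not involve the matrices $B_k$.

\medskip

\textbf{The choice $\sigma=0$}. From now on $B_k=N_k/n_k$, so $(\Pi N_k)_k=n_k$. By (\ref{fine}) and item 1 of the proposition, $\zeta=O(\eta)$. Item 3 then gives
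\begin{equation}\label{small}
\cE\ge0,\qquad \Omega+\omega\le C\cE,\qquad \zeta^2\le C\eta\,\cE.
\end{equation}
Lemma \ref{bessel} shows that $pE(v)\ge-2\omega\|N(v)\|_p$ for every $v\neq0$. Combining this with (\ref{balance}) and (\ref{small}), we get
\begin{equation}\label{Ebounds}
pE(x_k)\le C\cE,\qquad pE(\mathbf 1)\le Cp\,\cE,\qquad pE(e_i+e_j)\ge-C\cE.
\end{equation}

Fix $k$, and write $n=n_k$, $b=(\Pi W_k)_k$ and $y=y_k/2$. By item 2, $n-1$ and $b$ are $O(\zeta)$. Integrating Lemma \ref{scalar}, with the functions that Lemma \ref{basic}.4 associates to $N_k$ and $W_k$, yields
\begin{equation}\label{lift}
\|N(y)\|_p^p\le\theta_1\|N(\mathbf 1)\|_p^p+\theta\|X_k\|_p^p-\theta_2\|W_k\|_p^p+\theta_3n^p+p\theta_4n^{p-1}b.
\end{equation}
We now remove the first order terms from this inequality. Let $\psi(s)=s^p-1-p(s-1)$, which is convex and nonnegative for $s\ge0$, and put
\begin{align*}
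\widetilde E(v)&=\|N(v)\|_p^p-\|v\|_p^p-p\,v^{[p-1]}\cdot(\Pi N(v)-v)\\
&=p\|v\|_p^{p-1}E(v)+\|v\|_p^p\;\psi\big(\|N(v)\|_p/\|v\|_p\big).
\end{align*}
Consider the function $\sum_{\nu=1}^3\Psi(u_\nu,w_\nu)$ of $u,w\in\mathbb R^3$. By Lemma \ref{scalar}, its first order Taylor polynomial at $(e_k,e_i+e_j)$ is zero. Evaluate this polynomial, term by term, at $(\Pi N_k,\Pi W_k)$ and subtract it from (\ref{lift}). We obtain
\begin{equation}\label{second}
\widetilde E(y)\le\theta_1\widetilde E(\mathbf 1)+\theta\widetilde E(x_k)-\theta_2\widetilde E(e_i+e_j)+\theta_3\psi(n)+p\theta_4(n^{p-1}-1)b.
\end{equation}

By (\ref{fine}) and item 2, the number $n^{p-1}-1$ is both $o(1)$ and $O(p\zeta)$, and $\psi(\rho_k)=O(p^2\zeta^2)$. Moreover $\psi(\rho_0)=0$. Hence (\ref{Ebounds}) and (\ref{second}) give
\begin{equation}\label{upper}
\widetilde E(y)\le\psi(n)+p\eta(n^{p-1}-1)b+C\theta\,(p\,\cE+p^2\zeta^2).
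\end{equation}
For a lower bound, note that $\Pi N(y)=y+O(\zeta)$, $y^*=e_k+O(\eta^{p-1})$ and $\|y\|_p=1+O(\eta^p)$. Therefore
$$
s:=\frac{\|N(y)\|_p}{\|y\|_p}=1+\frac{y^*\cdot(\Pi N(y)-y)+E(y)}{\|y\|_p}=n+\eta b+\frac{E(y)}{\|y\|_p}+O(\eta^{p-1}\zeta).
$$
We have $\|y\|_p\ge1$ and $\psi(s)\ge\psi(n)+p(n^{p-1}-1)(s-n)$. So, if $E(y)\ge0$,
$$
\widetilde E(y)\ge(1-o(1))\,pE(y)+\psi(n)+p\eta(n^{p-1}-1)b-C\eta^{p-1}p^2\zeta^2.
$$
Comparing with (\ref{upper}) and using (\ref{small}), we conclude that
$$
pE(y_k)\le C\theta\,(p+p^2\eta)\,\cE\le Cp^{-1/4}(\log p)\,\cE.
$$
This bound is trivially true if $E(y)<0$. Summing over $k$ gives $\cE\le o(1)\,\cE$, so $\cE=0$ for large $p$.

By (\ref{small}), $\Omega=\zeta=0$. The equality $\Omega=0$ says that $\Tr|N_i|^{p-2}N_k^2=0$, that is, $N_iN_k=0$. The equality $\zeta=0$ gives $n_k=(\Pi N_k)_k=1$.
\end{proof}

\medskip

We can now return to arbitrary complex matrices and state our main result. Two matrices $A,B$ are called orthogonal if $A^*B=0$ and $AB^*=0$.

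\begin{teo}\label{main}
There are absolute constants $\epsilon_0>0$ and $p_0<\infty$ with the following properties.
\begin{enumerate}
\item If $|p-2|\le\epsilon_0$, then $\cC_p=1$.
\item If $p_0\le p<\infty$, then
$$
\cC_p=\max_{1/2\le t\le 1}\ \frac{3(2+t^p)^{1/p}-3^{1/p}(2-t)}{6(2+t^p)^{1/p}-3\,(2^p+2(1-t)^p)^{1/p}}.
$$
In particular $\cC_p\sim p/(3\log2)$ as $p\to\infty$.
\item Let $p_0\le p<\infty$ and let $t$ attain this maximum. Three matrices satisfy $\Delta=\cC_p\delta>0$ if and only if they are
$$
-tN_1+N_2+N_3,\qquad N_1-tN_2+N_3,\qquad N_1+N_2-tN_3,
$$
where $N_1,N_2,N_3$ are mutually orthogonal and have the same nonzero Schatten $p$-norm.
\end{enumerate}
\end{teo}
\begin{proof}
Taking one of the matrices equal to zero shows that $\cC_p\ge1$, so item 1 follows from Theorem \ref{near2}. If $N_1,N_2,N_3$ are as in item 3, then $\|\sum v_kN_k\|_p$ is a constant multiple of $\|v\|_p$, so the triple satisfies $\Delta=K_p\delta>0$. Conversely, suppose that $\Delta>0$ and $\Delta\ge K_p\delta$. Two matrices are orthogonal exactly when their Hermitian dilations have product zero, so by Theorem \ref{rigid} the triple has the form in item 3. Hence $\Delta>K_p\delta$ is impossible, and items 2 and 3 follow.
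\end{proof}

\subsubsection{Final remarks: the other exponents}

By finite rank approximation, items 1 and 2 also give the best constants for the Schatten ideals of an infinite dimensional Hilbert space. We have not computed numerical values for $\epsilon_0$ and $p_0$, and we do not determine $\cC_p$ outside the two ranges.

In both ranges the constant for arbitrary matrices equals the constant for diagonal ones. This cannot hold for every $p$. The diagonal constant is $1$ for $1\le p\le2$, because $\ell^p$ then embeds isometrically in $L^1$. On the other hand, the deficits of a fixed triple are continuous in $p$, so Colbrook's theorem $\cC_1=\infty$ implies that $\cC_p\to\infty$ as $p\to1$.

\medskip

\textit{We expect the two constants to agree for every $p\ge2$.}

\end{document}
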